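# Determinant Solutions for the Discrete Painlevé II Equation with Arbitrary Parameter in Odd Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laguerre determinant formula of Kajiwara, Yamamoto and Ohta solves the discrete Painlevé II equation when its parameter is an integer. We remove this restriction in every odd characteristic $p$. For each value of the parameter there are exactly three solutions of period $p$, and they correspond to the roots of an explicit cubic. One of them is the reduction of the known rational solution if the parameter lies in $\mathbb F_p$. All the others are given by determinants of size $(p-1)/2$ whose entries are deformed Laguerre polynomials. In particular, the formal asymptotic solution in characteristic zero has a determinant expression modulo every odd prime. The algebraic solutions of the Painlevé II equation in odd characteristic are determined in the same way.

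## 1 Introduction

The rational solutions of continuous and discrete Painlevé equations occur at special values of the parameters, and they are usually ratios of determinants. A basic example is the discrete Painlevé II equation (dP$_{\rm II}$),

$$
X(n+1)+X(n-1)=\frac2x\,\frac{(n+1)X(n)-\nu}{1-X(n)^2}.\tag{1}
$$

For a series $G=\sum_{k\ge0}G_k\lambda^k$, put $G_k=0$ for $k<0$, $D_0[G]=1$ and

$$
D_m[G]=\begin{vmatrix}G_m&G_{m+1}&\cdots&G_{2m-1}\\ G_{m-2}&G_{m-1}&\cdots&G_{2m-3}\\ \vdots&\vdots&\ddots&\vdots\\ G_{-m+2}&G_{-m+3}&\cdots&G_1\end{vmatrix}.\tag{2}
$$

Kajiwara, Yamamoto and Ohta [1] proved that, for a positive integer $\nu$, eq. (1) has the solution

$$
X(n)=\frac{T_\nu(n+1)T_{\nu-1}(n-1)}{T_\nu(n)T_{\nu-1}(n)}-1,\qquad T_m(n)=D_m\Big[\sum_kL_k^{(n)}(x)\lambda^k\Big],\tag{3}
$$

where $L_k^{(n)}$ is the Laguerre polynomial. This is a difference analogue of the formula of [2] for the Painlevé II equation (P$_{\rm II}$). It is now part of the theory of the rational solutions of P$_{\rm V}$, which are classified in [3] and expressed by determinants in [4, 5]. Further discrete equations have been solved by these determinants in [6]. In all these formulas the size of the determinant is tied to an integer parameter of the equation.

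Is there a determinant formula for general $\nu$? A natural place to look is positive characteristic. The reductions modulo $p$ of (3) and of its continuous counterpart were studied in [7] and [8], respectively. Joshi and Roffelsen [9] constructed integrals of motion in characteristic $p$ for P$_{\rm IV}$ and an associated difference equation, which is also called dP$_{\rm II}$ but differs from (1). They also gave a method that produces non-rational algebraic solutions, in a given characteristic, from singular points of the fibres of the integral. The integrals were extended to P$_{\rm III}$, P$_{\rm V}$ and P$_{\rm VI}$ in [10]. To our knowledge, neither a formula for such solutions valid for all $p$ nor an exact count of them has been given.

In this article we give both, for dP$_{\rm II}$ and for P$_{\rm II}$, for every odd $p$ and every $\nu$. The formula has the shape of (3), but the size of the determinant is $(p-1)/2$ and $\nu$ enters through the entries. We also show that these solutions are the reductions of the formal asymptotic series of characteristic zero.

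## 2 Main Result

Throughout, $p=2N+1$ is an odd prime. Define $P_k$ by

$$
\sum_{k\ge0}P_k\lambda^k=(1-\lambda)^{-1-n}\Big(1-\frac\lambda y\Big)^{\mu+\frac12}\exp\frac{-x(1-y^2)\lambda}{1-\lambda},\tag{4}
$$

that is, $P_k=\sum_j\binom{\mu+1/2}{j}(-y)^{-j}L^{(n)}_{k-j}\big(x(1-y^2)\big)$. For $k<p$ this polynomial in $n,\mu,x,y^{\pm1}$ has no $p$ in its denominators. Hence the $N\times N$ determinant

$$
\tau_\mu(n)=D_N\Big[\sum_kP_k\lambda^k\Big]\tag{5}
$$

is defined in characteristic $p$.

Let $\Omega$ be an algebraically closed field of characteristic $p$, and let $x,\nu,n_0\in\Omega$ with $x\ne0$. A *periodic solution* is a function $X:n_0+\mathbb F_p\to\Omega\setminus\{\pm1\}$ that satisfies (1). We attach to it the quantity $Y$ defined by

$$
1+Y=\prod_{j\in\mathbb F_p}\big(1+X(n_0+j)\big).\tag{6}
$$

**Theorem 2.1.** *Let $K\subset\Omega$ be algebraically closed, let $x\in K^\times$ and $\nu\in K$, and let $n_0=n$ be transcendental over $K$.*

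*(a) dP$_{\rm II}$ has exactly three periodic solutions. The map $X\mapsto Y$ is a bijection from them onto the roots of*

$$
x^p\,Y(1-Y^2)=(n^p-n)\,Y-(\nu^p-\nu).\tag{7}
$$

*Moreover $X(n)\in K(n,Y)$, and $X(n+1)$ is its image under the automorphism $n\mapsto n+1$, $Y\mapsto Y$.*

*(b) If $Y\neq0$ and $y^p=Y$, then*

$$
X(n)=(1+y)\,\frac{\tau_\nu(n+1)\,\tau_{\nu-1}(n-1)}{\tau_\nu(n)\,\tau_{\nu-1}(n)}-1.\tag{8}
$$

*(c) If $\nu\notin\mathbb F_p$, the three solutions have degree three over $K(n)$. If $\nu\in\mathbb F_p$, the solution with $Y=0$ is rational and the other two have degree two. The rational one is $0$ for $\nu=0$ and is the reduction of (3) for $\nu=1,\dots,N$. For the remaining $\nu\in\mathbb F_p$ it is obtained from $(X,\nu)\mapsto(-X,-\nu)$.*

Every solution in $K(n)$ is periodic, so (c) also classifies the rational solutions. Equation (7) is the condition for a constant $Y$ to solve (1) after $(n+1,x,\nu)$ is replaced by $(n^p-n,x^p,\nu^p-\nu)$. For $p=3$, eq. (8) simplifies on the cubic to $X(n)=(\nu-xY)/(n+1-x)$.

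The theorem rests on the next proposition. There $n_0$ is arbitrary, so it also applies to orbits over finite fields.

**Proposition 2.2.** *Every periodic solution satisfies*

$$
\prod_{j\in\mathbb F_p}\big(1-X(n_0+j)\big)=1-Y\tag{9}
$$

*and eq. (7), for $n\in n_0+\mathbb F_p$.*

*If $Y\ne0$, then $\tau_\nu(n)\tau_{\nu-1}(n)\ne0$ and (8) holds for all these $n$.*

*If $Y=0$, then $\nu\in\mathbb F_p$, the solution is the only one with $Y=0$, and its values lie in $\mathbb F_p(x,n_0)$. In this case $X=0$ for $\nu=0$, and $T_\nu(n)T_{\nu-1}(n)\neq0$ for $\nu=1,\dots,N$.*

We deduce Theorem 2.1. By the proposition a periodic solution is determined by $Y$, so there are at most three.

To construct three, let $\sigma$ be the continuous automorphism of $K((n^{-1/2}))$ with $\sigma n^{1/2}=n^{1/2}(1+1/n)^{1/2}$. Then $\sigma^pn^{1/2}$ is a square root of $n$ with leading term $n^{1/2}$, so $\sigma^p=1$. Write (1) as

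$$
2(n+1)X=2\nu+x(1-X^2)(\sigma X+\sigma^{-1}X).\tag{10}
$$

After division by $2(n+1)$, this is the fixed point equation of a contraction of $n^{-1}K[[n^{-1}]]$. It gives a solution $X=O(n^{-1})$.

Next put $X=\pm(-n/x)^{1/2}(1+W)$. Then (10) takes the form
$$4W+6W^2+2W^3=n^{-1}\Phi(W),$$
where $\Phi$ maps $K[[n^{-1/2}]]$ to itself and does not increase distances. For each sign, contraction gives a solution $W=O(n^{-1/2})$.

These three solutions are periodic. Their values of $Y$ are $O(n^{-1})$ and $\pm(-n/x)^{p/2}(1+O(n^{-1/2}))$, which are distinct. By the proposition the solutions are algebraic over $K(n)$, so they can be embedded in $\Omega$. This proves the bijection and (b).

The roots of (7) are distinct, so $K(n,Y)$ is separable over $K(n)$. Its elements with zero derivative in $n$ are therefore its $p$-th powers. If $Y\ne0$, then (8) gives $X(n)^p\in K(n,Y)$. This element has zero derivative in $K((n^{-1/2}))$, hence $X(n)\in K(n,Y)$. The same holds for $Y=0$ by the proposition. Since $\sigma Y=Y$, (a) follows.

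If $X(n)$ is rational, so is $Y$. Thus $X(n)$ and $Y$ have the same degree. For $\nu\notin\mathbb F_p$, a root of (7) in $K(n)$ would be a polynomial dividing the nonzero constant $\nu^p-\nu$. It would be a constant, which (7) excludes. For $\nu\in\mathbb F_p$, the nonzero roots satisfy $Y^2=1-(n^p-n)/x^p$, and the right hand side has odd degree.

Finally, let $1\le\nu\le N$. The entries in (3) have index less than $p$, and $T_\nu T_{\nu-1}$ is nonzero modulo $p$ by the proposition. So (3) reduces to a rational solution, which must be the one with $Y=0$. This proves (c). ∎

The theorem has the following consequence in characteristic zero.

**Corollary 2.3.** *Let $x,\nu$ be indeterminates, and let $\hat X=\nu/n+\cdots\in\mathbb Z[\frac12,x,\nu][[n^{-1}]]$ be the formal solution of dP$_{\rm II}$ defined by (10). Let $p$ be any odd prime, and let $\hat Y=O(n^{-1})$ be the power series root of (7), read over $\mathbb Z$.*

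*Then $\hat X$ modulo $p$ is given by (8) with $Y=\hat Y\bmod p$. For every $k\ge1$, $\hat X$ is congruent modulo $p^k$ to a rational function of $x,\nu,n,\hat Y$.*

*Proof.* Let $K_0=\mathbb F_p(x,\nu)$ and let $K$ be its algebraic closure. The reduction of $\hat X$ is the solution $O(n^{-1})$ above, and $Y\neq0$. This gives the first statement. The reduction lies in $K_0(n,Y)$, because $K$ and $K_0((n^{-1}))$ are linearly disjoint over $K_0$.

Let $\Lambda=\mathbb Z[x,\nu]_{(p)}/(p^k)$. Let $S\subset\Lambda((n^{-1}))$ consist of the quotients of elements of $\Lambda[n,\hat Y]$ with denominator nonzero modulo $p$. Both $S$ and $\Lambda((n^{-1}))$ are local rings with nilpotent maximal ideal, and the residue field of $S$ is $K_0(n,Y)$.

The series $\hat X(n+j)$, $j\in\mathbb Z/p^k$, solve the cyclic system of $p^k$ shifted copies of (10). Its Jacobian matrix is $2nI+O(1)$, which is invertible. By Hensel's lemma the solution modulo $p$ has a lift in $S$, and only one lift in $\Lambda((n^{-1}))$. Hence $\hat X\bmod p^k$ lies in $S$. ∎

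## 3 Proof of Proposition 2.2

We multiply the Lax matrices over one period, as is done with a difference Lax pair in [9], and study an eigenvector of the product. The eigenvector method is that of Krichever [11], and the evenness conditions below are the usual description of the rational KdV $\tau$ functions [12]. The passage from a connection in characteristic $p$ to a line bundle on a spectral curve is also a known idea [13]. No result of these papers is needed. The specific feature here is that the spectral curve has a cusp of order $p$, and this forces the size $N$.

Let $G$ be a series with $G(0)=1$. Call a polynomial $F$ *$m$-adapted to $G$* if $FG$ has no terms in $\lambda,\lambda^3,\dots,\lambda^{2m-1}$.

**Lemma 3.1.** *$D_m[G]\neq0$ if and only if no nonzero polynomial of degree less than $m$ is $m$-adapted to $G$. In that case there is a unique monic $m$-adapted polynomial $F$ of degree $m$, and*

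$$
F(a)=a^m\,\frac{D_m[(1-\lambda/a)G]}{D_m[G]}\qquad(a\ne0).\tag{11}
$$

*If $G$ depends on a variable $z$ with $\partial_zG=\lambda G$, the coefficient of $\lambda^{m-1}$ in $F$ is $-\partial_z\log D_m[G]$.*

*Proof.* The conditions on $F=\sum F_j\lambda^j$ are $\sum_jG_{2i-1-j}F_j=0$ for $1\le i\le m$. The columns $j=0,\dots,m-1$ form the matrix (2) with its rows and columns reversed. This proves the first two assertions.

By Cramer's rule, $F(a)D_m[G]$ is the determinant of $(G_{2i-1-j})_{0\le j\le m}$ with the last row $(1,a,\dots,a^m)$ adjoined. Subtracting $a^{-1}$ times column $j+1$ from column $j$, for $j=0,\dots,m-1$, gives (11). The term of first order in $1/a$ gives the last assertion. ∎

For $\eta\in\Omega[[\lambda]]$, let $E[\eta]$ be the unique polynomial $E$ of degree less than $p$ with $E(0)=1$ and $E'\equiv\eta E\pmod{\lambda^{p-1}}$. A prime always means $d/d\lambda$. Adding an odd series to $\eta$ multiplies $E[\eta]$, modulo $\lambda^p$, by an even series with constant term $1$. For $m\le N$, this changes neither the $m$-adapted polynomials nor, by row operations, $D_m$.

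### 3.1 Equation (9)

Write $X_n=X(n)$, $\kappa=\frac12-\nu$ and $w=1-\zeta$, where $\zeta$ is a spectral variable. Introduce

$$
a_n=\begin{pmatrix}1-X_{n-1}\\1+X_{n-1}\end{pmatrix},\quad b=\begin{pmatrix}1\\-1\end{pmatrix},\quad e=(1,\ 1),\quad \ell_n=(1+X_{n-1},\ X_{n-1}-1),
$$

$$
\beta_n=\frac{n-\nu}2+\frac x2(1-X_{n-1})(1-X_n),\qquad \gamma_n=\frac{n+\nu}2-\frac x2(1+X_{n-1})(1-X_n),
$$

and

$$
U_n=\begin{pmatrix}1-X_n&(1-X_n)\zeta\\1+X_n&1+X_n\end{pmatrix},\qquad A_n=-\frac{x\,a_ne}{w^2}+\frac{B_n}{w}+\frac{C_n}\zeta,\tag{12}
$$

$$
B_n=\begin{pmatrix}-\frac{n+\nu}2&\beta_n\\ \gamma_n&-\frac{n-\nu}2\end{pmatrix},\qquad C_n=\begin{pmatrix}\kappa&0\\ \gamma_n&0\end{pmatrix}.
$$

We have $ea_n=\ell_nb=2$, $eb=\ell_na_n=0$, $a_ne+b\ell_n=2I$ and $\operatorname{tr}B_n=-n$. Computing the column sums of $B_n$, we get

$$
eB_n=-\frac x2(1-X_n)\,\ell_n,\qquad\text{hence}\qquad eB_na_n=0,\quad \ell_nB_nb=-2n.\tag{13}
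$$

**Lemma 3.2.** *If $X$ satisfies (1), then $dU_n/d\zeta=A_{n+1}U_n-U_nA_n$.*

Lax pairs for dP$_{\rm II}$ are well known [14]. This form is verified in Appendix A.

Put $I+M_n=U_{n+p-1}\cdots U_{n+1}U_n$. Since $A_{n+p}=A_n$, the lemma gives $dM_n/d\zeta=[A_n,M_n]$.

After conjugation by $\operatorname{diag}(\zeta^{1/2},1)$, each $U_j$ is $O(\zeta^{1/2})$ at infinity. So the $(1,2)$ entry of $M_n$ has degree at most $N+1$, and the other entries have degree at most $N$. The trace of $M_n$ has zero derivative and degree less than $p$, so it is constant. At $\zeta=1$ we have $U_j=a_{j+1}e$, and the trace of the product is $2^p=2$. Therefore $\operatorname{tr}M_n=0$.

At $\zeta=0$ the product is lower triangular, with diagonal entries $\prod(1-X_j)$ and $\prod(1+X_j)$. Their sum is $2$, which proves (9). In particular $Y\ne\pm1$.

Let $y^p=Y$, $h=1-y^2$ and $\lambda^2=y^2+h\zeta$. Then $hw=1-\lambda^2$, and
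$$\det(I+M_n)=(1-Y^2)w^p=1-\lambda^{2p}.$$
Hence $\det M_n=-\lambda^{2p}$.

### 3.2 Equation (7)

The next lemma is stated so that it also applies in Section 4. Its proof is in Appendix B.

**Lemma 3.3.** *Let $y,\nu,\gamma\in\Omega$, $h\in\Omega^\times$, $\kappa=\frac12-\nu$ and $\lambda^2=y^2+h\zeta$. Let $A(\zeta)$ be a rational and $M(\zeta)$ a polynomial $2\times2$ matrix. Assume:*

- *$A-C/\zeta$ is regular at $\zeta=0$ and at $\zeta=-y^2/h$, where $C=\begin{pmatrix}\kappa&0\\ \gamma&0\end{pmatrix}$;*
- *$\operatorname{tr}M=0$, $\det M=-\lambda^{2p}$, and the first row of $M(0)$ is $(-y^p,0)$;*
- *$M_{11}$ and $M_{21}$ have degree at most $N$, and $M_{12}$ has degree at most $N+1$;*
- *$dM/d\zeta=[A,M]$.*

*Let $u=(f,g)^{\rm T}$ satisfy $Mu=\lambda^pu$, with $f,g\in\Omega[\lambda]$ coprime. Then $\deg f=\deg g+1$ and*

$$
u'+\omega u=\zeta'Au\tag{14}
$$

*for a rational function $\omega$ whose finite poles are poles of $A(\zeta(\lambda))$. Moreover:*

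*(a) Let $y\ne0$. Then $f(y)=0$, $g(y)\ne0$, and $\omega-\kappa/(y+\lambda)$ is regular at $\pm y$. The Taylor coefficients of $\omega$ at $0$ satisfy $\omega_{p-1}=\omega_0^p$. We have $\deg g=N$, both $f$ and $g$ are $N$-adapted to $E=E[\omega]$, and $D_N[E]\ne0$.*

*(b) Let $y=0$. Then $\nu\in\mathbb F_p$, and $\omega=r/\lambda+\eta$ with $r$ constant and $\eta$ regular at $0$. If $\nu=0$, then $g$ is constant and $f(0)=0$. If $\nu\in\{1,\dots,N\}$, put $E=E[\eta]$. Then $\deg f=\nu$, $f(0)\ne0$, $f$ is $\nu$-adapted and $g$ is $(\nu-1)$-adapted to $E$, and $D_\nu[E]D_{\nu-1}[E]\ne0$.*

By Section 3.1, and since $-y^2/h\neq1$, the lemma applies to $(A_n,M_n)$. Let $u_n=(f_n,g_n)^{\rm T}$ be the eigenvector.

From $M_{n+1}U_n=U_nM_n$ we get $U_nu_n=s_n(\lambda)u_{n+1}$ with a polynomial $s_n$. Multiplying by the adjugate of $U_n$ shows that $s_n$ divides $\det U_n$, a constant multiple of $1-\lambda^2$. The product of the $p$ polynomials $s_n$ is $1+\lambda^p=(1+\lambda)^p$. So each $s_n$ is a constant multiple of $1+\lambda$, and the constants have product $1$. After rescaling the $u_n$,

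$$
(1+\lambda)u_{n+1}=U_nu_n.\tag{15}
$$

At $\lambda=\pm1$ we have $U_n=a_{n+1}e$. Therefore

$$
u_n(1)=\rho\,a_n,\qquad u_n(-1)\in\Omega^\times b,\tag{16}
$$

with $\rho\ne0$ independent of $n$.

We now find $\omega$ from its polar parts. Put $c=x(1-y^2)$.

*Near $\lambda=1$*, multiply (14) by $e$. By (13) and (16), $eu_n(1)\ne0$ and $eB_nu_n(1)=0$. Up to regular terms, $\omega$ is therefore $-2x(1/w)'$. Since $1/w=h/(1-\lambda^2)$, its polar part is $-c/(1-\lambda)^2$.

*Near $\lambda=-1$*, multiply (14) by $\ell_n$, which removes the double pole. By (13) and (16), $\omega$ equals $nw'/w$ up to regular terms. Its polar part is $n/(1+\lambda)$.

*At infinity*, the $(2,1)$ and $(2,2)$ entries of $A_n$ are $O(\zeta^{-2})$ and $O(\zeta^{-1})$. The second row of (14) then gives $\omega=O(1/\lambda)$.

If $Y\ne0$, Lemma 3.3(a) supplies the remaining pole, and

$$
\omega=\frac n{1+\lambda}+\frac\kappa{y+\lambda}-\frac c{(1-\lambda)^2}.\tag{17}
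$$

Here $\omega_0=n+\kappa/y-c$ and $\omega_{p-1}=n+\kappa/Y$. Since $\kappa^p-\kappa=-(\nu^p-\nu)$, the relation $\omega_{p-1}=\omega_0^p$ is exactly (7).

If $Y=0$, then (7) says $\nu\in\mathbb F_p$, which is contained in Lemma 3.3(b).

### 3.3 Equation (8)

Let $Y\ne0$. The second row of (15) at $\lambda=y$, together with (16), gives

$$
(1+y)g_{n+1}(y)=(1+X_n)g_n(y),\qquad g_n(1)=\rho(1+X_{n-1}).
$$

Hence $q_n=g_n(y)/g_n(1)$ is finite and nonzero, and

$$
1+X_{n-1}=(1+y)\,q_{n+1}/q_n.\tag{18}
$$

Let $G$ be the series (4) with $(n,\mu)$ replaced by $(n-1,\nu-1)$, taken modulo $\lambda^p$. Its logarithmic derivative is
$$\frac n{1-\lambda}+\frac\kappa{y-\lambda}-\frac c{(1-\lambda)^2},$$
which differs from (17) by an odd function. So $g_n$ is $N$-adapted to $G$, and $D_N[G]\ne0$.

Multiplying $G$ by $1-\lambda$ lowers $n$ by one, and multiplying it by $1-\lambda/y$ raises $\mu$ by one. Thus (11) gives

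$$
q_n=y^N\,\frac{\tau_\nu(n-1)}{\tau_{\nu-1}(n-2)},
$$

and both determinants are nonzero. Substituting in (18) and shifting $n$ by one, we obtain (8).

### 3.4 The case $Y=0$

By (9), the symmetry $(X,\nu)\mapsto(-X,-\nu)$ preserves the condition $Y=0$. So we may assume $\nu\in\{0,\dots,N\}$.

If $\nu=0$, then $f_n(0)=0$ and $g_n$ is constant. The derivation of (18) is still valid, now with $q_n=1$, and gives $X=0$.

If $\nu\ge1$, the polar parts found above give $\eta=n/(1+\lambda)-x/(1-\lambda)^2$. Up to an odd function, this is the logarithmic derivative of $\sum_kL_k^{(n-1)}(x)\lambda^k$. By Lemma 3.3(b), $T_\nu(n-1)T_{\nu-1}(n-1)\ne0$. By Lemma 3.1, $f_n$ is a multiple of a polynomial over $\mathbb F_p(x,n_0)$ that does not depend on the solution.

The first row of (15) at $\lambda=0$, together with (16), gives $f_{n+1}(0)=(1-X_n)f_n(0)$ and $f_n(1)=\rho(1-X_{n-1})$. Therefore

$$
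1-X_{n-1}=\frac{f_{n+1}(0)\,f_n(1)}{f_{n+1}(1)\,f_n(0)}.
$$

This determines $X$ and completes the proof of Proposition 2.2. ∎

## 4 Continuous Limit

Following [1], put $x=-1/(2\varepsilon^3)$, $n+1=x+z/\varepsilon$ and $X=\varepsilon v$. As $\varepsilon\to0$, eq. (1) becomes P$_{\rm II}$,

$$
v_{zz}=2v^3-4zv+4\nu.\tag{19}
$$

Replace also $y,\lambda$ by $\varepsilon y,\varepsilon\lambda$. Up to an even factor, (4) tends to

$$
G^{(\mu)}=\Big(1-\frac\lambda y\Big)^{\mu+\frac12}\exp\Big(\big(z-\tfrac12y^2\big)\lambda+\tfrac13\lambda^3\Big).\tag{20}
$$

In this section $\tau_\mu=D_N[G^{(\mu)}]$. It is defined in every odd characteristic, including $p=3$. A count of solutions does not pass to a limit automatically, so we prove the continuous result directly.

**Theorem 4.1.** *Let $K$ be algebraically closed of characteristic $p$, and let $\nu\in K$. Then P$_{\rm II}$ has exactly three solutions in the separable closure of $K(z)$. The map $v\mapsto Y=v^p+d^{p-1}v/dz^{p-1}$ is a bijection from them onto the roots of*

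$$
Y^3-2(z^p-\delta_{p,3})\,Y+2(\nu^p-\nu)=0,\tag{21}
$$

*and $v\in K(z,Y)$. The solution is rational if and only if $Y=0$. If $Y\ne0$ and $y^p=Y$, then*

$$
v=y+\frac{\partial}{\partial z}\log\frac{\tau_\nu}{\tau_{\nu-1}},\tag{22}
$$

*where the derivative is taken at fixed $y$.*

*Proof.* Let $v$ be a solution in a differential field extension of $K(z)$ on which $d^p/dz^p=0$. The separable closure and $K((z^{-1/2}))$ are such fields. Let $\Omega$ be an algebraic closure of this field.

We use a folded form of the Flaschka–Newell pair [15],

$$
U=\begin{pmatrix}-v&\zeta\\1&v\end{pmatrix},\qquad A=\frac U2+\begin{pmatrix}0&\beta\\0&0\end{pmatrix}+\frac1\zeta\begin{pmatrix}\kappa&0\\ \gamma&0\end{pmatrix},
$$

where $4\beta=2z-v^2+v_z$ and $4\gamma=2z-v^2-v_z$. The operators $\partial_z-U$ and $\partial_\zeta-A$ commute if
$$v_z=2(\beta-\gamma),\qquad \beta_z=1-\kappa-2v\beta,\qquad \gamma_z=\kappa+2v\gamma.$$
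These equations follow from (19).

By Leibniz's rule, $M=-(\partial_z-U)^p$ is multiplication by a matrix, which is the $p$-curvature [16] up to sign. It is polynomial in $\zeta$ and satisfies $dM/d\zeta=[A,M]$.

Conjugation by $\operatorname{diag}(\zeta^{1/2},1)$ shows that $M_{12}$ and $M_{21}$ are monic of degrees $N+1$ and $N$, and that the diagonal entries have degree at most $N$. Jacobson's formula $(\partial_z+v)^p=\partial_z^p+v^p+d^{p-1}v/dz^{p-1}$ shows that $M(0)$ is lower triangular with diagonal $(-Y,Y)$. The trace and the determinant of $M$ have zero derivative in $\zeta$. Hence $\operatorname{tr}M=0$ and $\det M=-\zeta^p-Y^2$, and Lemma 3.3 applies with $h=1$.

Put $\xi=\omega/\lambda$. At infinity, the two rows of (14) read

$$
\xi+v+O(\lambda^{-2})=(\zeta+2\beta)\frac gf,\qquad \xi-v+O(\lambda^{-2})=\Big(1+\frac{2\gamma}\zeta\Big)\frac fg.
$$

The equation $M_{21}f=(\lambda^p+M_{11})g$ gives $f/g\sim\lambda$, so $\xi\sim\lambda$. The product of the two rows gives $\xi^2=\zeta+2z+O(1/\lambda)$. Therefore

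$$
\omega=\lambda^2+z-\tfrac12y^2+O(1/\lambda),\qquad f/g=\lambda-v+O(1/\lambda).\tag{23}
$$

Let $Y\ne0$. Then $\omega=\lambda^2+z-\frac12y^2+\kappa/(y+\lambda)$, and $\omega_{p-1}=\omega_0^p$ is (21). Up to an odd function, $\omega$ is the logarithmic derivative of $G^{(\nu-1)}$. So $\tau_{\nu-1}\ne0$ and $g$ is $N$-adapted to $G^{(\nu-1)}$. By (11) and $g(y)\ne0$, we also have $\tau_\nu\ne0$. The polynomial $f/(\lambda-y)$ has degree $N$ and is $N$-adapted to $G^{(\nu)}$. The last assertion of Lemma 3.1, with (23), now gives (22).

Let $Y=0$. Then $\nu\in\mathbb F_p$, so (21) holds, and by symmetry we may take $0\le\nu\le N$. Lemma 3.3(b) and (23) give $v=0$ for $\nu=0$. For $\nu\ge1$ they give
$$v=\partial_z\log\frac{D_\nu[E]}{D_{\nu-1}[E]},\qquad E=E[\lambda^2+z],$$
which is the reduction of the formula of [2]. Thus $Y$ determines $v$ in all cases.

In $K((z^{-1/2}))$, the equation $4zv=4\nu+2v^3-v_{zz}$ has a solution $O(z^{-1})$ by contraction. The substitution $v=\pm(2z)^{1/2}(1+W)$ gives $2W+3W^2+W^3=z^{-1}\Phi(W)$, with $\Phi$ as in Section 2, and hence two more solutions. The three values of $Y$ are $O(z^{-1})$ and $\pm(2z)^{p/2}(1+\cdots)$, so they are distinct.

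As in Section 2, $v^p\in K(z,Y)$ implies $v\in K(z,Y)$, and a root of (21) is rational only if it is zero. ∎

**Remark 4.2.** For $\nu=0$, the solution with leading term $(2z)^{1/2}$ is the reduction of the asymptotic series of the Hastings–McLeod solution [17],

$$
(2z)^{1/2}\Big(1-\frac1{32z^3}-\frac{73}{2048z^6}-\cdots\Big).
$$

For $p\ge5$, eq. (21) gives $y=(2z)^{1/2}$. The series in parentheses is then a rational function modulo $p$, so its coefficients are eventually periodic modulo $p$. For $p=5$, eq. (22) gives $v=(2z)^{1/2}/(1-2z^{-3})$, in agreement with the displayed terms.

## 5 Conclusion

In every odd characteristic, and for every value of the parameter, we have found all solutions of dP$_{\rm II}$ of period $p$ and all separable algebraic solutions of P$_{\rm II}$. There are three in each case. The formulas of [1, 2] account for one of them when $\nu\in\mathbb F_p$, and (8) and (22) give all the others. Joshi and Roffelsen [9] observed that their algebraic solutions have no evident counterpart in characteristic zero. For the two equations treated here, the counterparts are the three formal series at infinity.

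For non-integer $\nu$, our results describe the formal solution in characteristic zero through its reductions, and do not give a closed form over $\mathbb C$. We have not treated $p=2$, or solutions of dP$_{\rm II}$ whose least period is a proper multiple of $p$. It would also be interesting to know whether the universal characters of [5] have a similar extension, which would apply to the asymmetric form of dP$_{\rm II}$.

## Appendix A. Proof of Lemma 3.2

Let $J=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, so that $U_n=a_{n+1}e-w(1-X_n)J$. Put

$$
\mathcal E=(1-X_n)\gamma_{n+1}-(1+X_n)(\kappa+\gamma_n).
$$

Then $2\mathcal E=x(1-X_n^2)(X_{n+1}+X_{n-1})-2(n+1)X_n+2\nu=0$. We show that $A_{n+1}U_n-U_nA_n$ has no poles and has the value $(1-X_n)J$ at infinity.

At $\zeta=0$, the residue $C_{n+1}U_n(0)-U_n(0)C_n$ has $(2,1)$ entry $\mathcal E$, and its other entries are zero.

At $w=0$, the coefficient of $w^{-2}$ is $-x\,a_{n+1}(ea_{n+1}-ea_n)e=0$. The coefficient of $w^{-1}$ is

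$$
Q=B_{n+1}a_{n+1}e-a_{n+1}eB_n+x(1-X_n)(a_{n+1}eJ-Ja_ne).
$$

By (13), $eB_nb=-x(1-X_n)$. Since $eJb=-1$, we get $Qb=0$. Again by (13),

$$
Qa_n=2B_{n+1}a_{n+1}-x(1-X_n^2)(1+X_{n-1})\,b.
$$

This vector is annihilated by $e$, and its second component is $2\mathcal E$. So $Qa_n=0$. As $a_n$ and $b$ are independent, $Q=0$.

At infinity, $A_n=(C_n-B_n)/\zeta+O(\zeta^{-2})$. The matrix $C_n-B_n$ is upper triangular with diagonal $\big(\frac{n+1-\nu}2,\frac{n-\nu}2\big)$. The value at infinity is therefore
$$(1-X_n)\Big(\frac{n+2-\nu}2-\frac{n-\nu}2\Big)J=(1-X_n)J=\frac{dU_n}{d\zeta}.\qquad∎$$

## Appendix B. Proof of Lemma 3.3

*Degrees.* The polynomial $M_{11}^2+M_{12}M_{21}=\lambda^{2p}$ has degree $2N+1$ in $\zeta$, so $M_{21}$ has degree exactly $N$. From $M_{21}f=(\lambda^p+M_{11})g$ we get $\deg f=d+1$, where $d=\deg g$.

Write $\langle F,H\rangle=F(\lambda)H(-\lambda)-F(-\lambda)H(\lambda)$, and let $V$ be the matrix with columns $u(\lambda)$ and $u(-\lambda)$. Then $\Delta=\det V=\langle f,g\rangle$ has degree exactly $2d+1$, and

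$$
\Delta\,M=\lambda^p\,V\operatorname{diag}(1,-1)\operatorname{adj}V.
$$

At a zero of $\Delta$ we have $u(-\lambda)=t\,u(\lambda)$ with $t\ne0$. There $V\operatorname{diag}(1,-1)\operatorname{adj}V=2t\,u\cdot(g,-f)\ne0$. Hence $\Delta$ divides $\lambda^p$, so

$$
\Delta=\text{const}\cdot\lambda^{2d+1},\qquad d\le N.
$$

*The function $\omega$.* Differentiating $Mu=\lambda^pu$ gives $(M-\lambda^p)(u'-\zeta'Au)=0$. The eigenvalue $\lambda^p$ is simple, so (14) holds for a rational function $\omega$. Since $u$ has no zeros, the order of a finite pole of $\omega$ is at most that of $\zeta'A$ at the same point.

*Odd coefficients.* The matrix $\lambda\zeta'A$ is even in $\lambda$ and regular at $0$. Its value $R$ there is $0$ if $y\ne0$, and $2C$ if $y=0$. Thus $\omega=r/\lambda+\eta$ with $\eta$ regular at $0$ and $Ru(0)=ru(0)$.

Let $E=E[\eta]$, and define $\theta$ by $E'-\eta E=-\theta\lambda^{p-1}+O(\lambda^p)$. Write $E=\prod_i(1-\alpha_i\lambda)$. The coefficient $-\sum\alpha_i^p$ of $\lambda^{p-1}$ in $E'/E$ is the $p$-th power of the constant term $-\sum\alpha_i$. Hence $\theta=\eta_{p-1}-\eta_0^p$.

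By (14), $\psi=Eu=\sum\psi_k\lambda^k$ satisfies

$$
\lambda\psi'=(\lambda\zeta'A-r)\psi-\theta\lambda^pu(0)+O(\lambda^{p+1}).
$$

So if $k\le p$ is odd and $\psi_j=0$ for all odd $j<k$, then

$$
(k+r-R)\,\psi_k=-\delta_{k,p}\,\theta\,u(0).\tag{24}
$$

*Nonvanishing.* If $F$ and $H$ are $m$-adapted to $E$, then $\lambda^{2m+1}$ divides $\langle FE,HE\rangle=E(\lambda)E(-\lambda)\langle F,H\rangle$. Hence it divides $\langle F,H\rangle$.

Suppose that $f$ and $g$ are $d$-adapted, and let $F$ be $d$-adapted of degree less than $d$. Then $\langle F,f\rangle$ and $\langle F,g\rangle$ have degree at most $2d$, so both vanish. Since $\Delta\ne0$, this forces $F=0$. By Lemma 3.1, $D_d[E]\ne0$ in this situation.

*Proof of (a).* Here $R=0$ and $r=0$. Equation (24) gives $\psi_k=0$ for odd $k<p$, and for $k=p$ it gives $\theta=0$. Thus $\omega_{p-1}=\omega_0^p$, and $f,g$ are $N$-adapted. It follows that $\lambda^p$ divides $\Delta$. So $d=N$ and $D_N[E]\ne0$.

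The equations $M(0)u(\pm y)=\pm y^pu(\pm y)$ give $f(y)=0$ and $f(-y)\ne0$. By coprimality, $g(y)\ne0$. At $\lambda=\pm y$ the residue of $\zeta'A$ is $C$, so the residue of $\omega$ is the eigenvalue of $C$ on $u(\pm y)$. This is $0$ at $y$ and $\kappa$ at $-y$.

*Proof of (b).* Here $R=2C$, so $r=0$ or $r=2\kappa$. From (14),
$$\Delta'/\Delta=\zeta'\operatorname{tr}A-\omega(\lambda)+\omega(-\lambda).$$
Taking residues at $0$ gives $2d+1=2\kappa-2r$ in $\Omega$. Thus $d=-\nu$ in $\Omega$ if $r=0$, and $d=\nu-1$ in $\Omega$ if $r=2\kappa$. In either case $\nu\in\mathbb F_p$.

The eigenvalues of $R-r$ are $0$ and $2d+1$. So (24) gives $\psi_k=0$ for odd $k<2d+1$. Hence $f$ and $g$ are $d$-adapted, and $D_d[E]\ne0$.

If $\nu=0$, the bound $0\le d\le N$ forces $d=0$ and $r=0$. Then $Cu(0)=0$ with $\kappa=\frac12$, so $f(0)=0$.

If $1\le\nu\le N$, the same bound forces $d=\nu-1$ and $r=2\kappa=-(2d+1)\ne0$. Then $Cu(0)=\kappa u(0)$, so $f(0)\ne0$. Equation (24) with $k=2d+1<p$ reads $C\psi_k=0$. The first component of $\psi_k$ therefore vanishes, and $f$ is $\nu$-adapted.

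Finally, a nonzero $\nu$-adapted polynomial of degree at most $d$ would be a multiple of $g$, because $D_d[E]\ne0$. Then $f$ and $g$ would both be $\nu$-adapted, and $\lambda^{2d+3}$ would divide $\Delta$. This is false, so $D_\nu[E]\ne0$. ∎
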